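\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\Prv}{\mathsf{Prv}}
\newcommand{\Prog}{\mathsf{Prog}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}

\title{The ordinal depth of arithmetical theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

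\begin{abstract}
Turing proposed to measure the depth of an arithmetical theorem by the least ordinal at which iterated reflection proves it. Over Peano arithmetic this fails: by the sharp form of Feferman's completeness theorem, order types below $\omega^\omega$ suffice for every true sentence. We show that over Heyting arithmetic the proposal succeeds, with no restriction to natural ordinal notations. The theorems obtained by iterating uniform reflection along a computable well-order determine its order type, every computable successor ordinal is the depth of a sentence, and the depth of the arithmetical part of $\IZF$ is the proof-theoretic ordinal of $\ZF$. The same holds over every c.e.\ intermediate propositional logic except classical logic. We also locate the levels of the depth hierarchy in the hyperarithmetical hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

A sound c.e.\ theory $T$ of arithmetic does not prove its uniform reflection scheme
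\[
\forall x\big(\Prv_T(\gn{\varphi(\dot x)})\to\varphi(x)\big),
\]
so adding this scheme gives a stronger sound theory $\RFN(T)$. The step can be repeated along any computable well-order $\mc L$, and we write $\RFN^{\mc L}(T)$ for the result. Progressions of this kind were introduced by Turing \cite{Tur39}, who had two aims. One was to overcome incompleteness. The other was to classify theorems by depth, a theorem being deeper than another if its proof needs a larger ordinal. Accordingly, we define the \emph{depth over $T$} of a sentence, or of a set of sentences, as the least order type $|\mc L|$ of a computable well-order $\mc L$ such that $\RFN^{\mc L}(T)$ proves it. (As usual, $\mc L$ should be verifiably linear; see Section~\ref{sec:prelim}.)

For $\PA$ the first aim was reached at the expense of the second. Feferman \cite{Fef62} proved that every true sentence has a depth, but also that these depths have a small upper bound. Pakhomov, Rathjen and Rossegger \cite{PRR24} showed that the exact bound is $\omega^\omega$. The reason for this collapse is that a presentation of a small ordinal can encode the sentence to be proved. They conclude that least order types cannot measure the strength of arithmetical sentences. Two remedies are known. One can admit only natural notation systems \cite{Sch79,Bek03}, although there is no accepted definition of naturalness. Or one can leave first-order arithmetic and iterate $\Pi^1_1$-reflection, as Pakhomov and Walsh do \cite{PW21}.

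In this paper we keep the first-order language, the reflection scheme and arbitrary presentations, and we drop excluded middle. Turing's classification then works exactly, and for strong theories it returns the proof-theoretic ordinal. Unless a base theory is named, depth means depth over Heyting arithmetic $\HA$.

\begin{theorem}\label{thm:rigid}
Let $\mc K$ and $\mc L$ be computable well-orders. If every theorem of $\RFN^{\mc K}(\HA)$ is a theorem of $\RFN^{\mc L}(\HA)$, then $|\mc K|\le|\mc L|$. Moreover, every computable successor ordinal is the depth of a sentence.
\end{theorem}

Thus no presentation, however contrived, saves even one step. For a classical theory $S$, let $|S|$ be its proof-theoretic ordinal, the supremum of the ranks of the primitive recursive relations that $S$ proves well-founded. Let $\TI(S)$ consist of all arithmetical instances of transfinite induction along these relations.

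\begin{theorem}\label{thm:ordinal}
\leavevmode
\begin{enumerate}
\item If $S$ is a c.e.\ $\Pi^1_1$-sound theory containing $\mathsf{ACA}_0^+$, then $\TI(S)$ has depth $|S|$.
\item Assume that $\ZF$ is $\Pi^1_1$-sound. Then the set of arithmetical theorems of intuitionistic set theory $\IZF$ has depth $|\ZF|$, and a single instance of uniform reflection for $\IZF$ has depth $|\ZF|+1$.
\end{enumerate}
\end{theorem}

Mathematical theorems can be classified in the same way. For instance, Kruskal's theorem in its inductive form has depth $\vartheta\Omega^\omega+1$ (Corollary~\ref{cor:kruskal}).

Any weakening of classical propositional logic is enough for these results. Write $\MP$ for the full Markov scheme $\forall x(\psi\lor\lnot\psi)\land\lnot\lnot\exists x\,\psi\to\exists x\,\psi$.

\begin{theorem}\label{thm:dichotomy}
Let $\Lambda$ be a c.e.\ intermediate propositional logic, let $\theta$ be a true sentence, and let $T$ be $\HA+\Lambda+\theta$ or $\HA+\Lambda+\theta+\MP$. Exactly one of the following holds.
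\begin{enumerate}
\item $T$ contains $\PA$, and every true sentence has depth below $\omega^\omega$ over $T$.
\item Theorems~\ref{thm:rigid} and~\ref{thm:ordinal} hold with $T$ as the base theory.
\end{enumerate}
The first case occurs just when $\Lambda$ is classical logic, or when $\MP$ is included and $\lnot p\lor\lnot\lnot p\in\Lambda$.
\end{theorem}

Here $\theta$ may, for example, express excluded middle for all $\Sigma_k$ formulas. Our last result continues the correspondence of \cite{PRR24} between order types and quantifier complexity through all computable ordinals.

\begin{theorem}\label{thm:complexity}
If $\alpha$ is a computable ordinal and $\omega^\alpha<\beta<\omega^{\alpha+1}$, then the set of sentences of depth at most $\beta$ is $\Sigma^0_{2\alpha+2}$-complete.
\end{theorem}

The closest earlier work is the following. Dragalin showed that the sentences provable by iterated uniform reflection over $\HA$ are those provable with the recursive $\omega$-rule; Frittaion \cite{Fri24} gives a new proof. Friedman and Scedrov \cite{FS85} showed that these sentences include all arithmetical theorems of $\IZF$. They also found a single arithmetical property for which intuitionistically provable transfinite induction implies well-foundedness, with the bound $\eps_0$ in the case of $\HA$ \cite{FS85,FS86}. So the stage-zero case of our Theorem~\ref{thm:bound} for $\HA$ is theirs, for a different test formula. The bare absence of a computable bound on depth over $\HA$ can also be deduced from their work and Dragalin's. What is new here is the exact calculation of depth for arbitrary presentations, and its extension to all non-classical propositional logics. The use of arithmetical formulas as free predicates is familiar from de Jongh's theorem and its refinements \cite{Smo73,Lei79}. For natural notations, the connection between uniform reflection and $\eps$-numbers is due to Kreisel and L\'evy \cite{KL68} and Schmerl \cite{Sch79}; its second-order form is in \cite{PW21}.

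\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the definitions, including a first-order formula $\WF_0(r)$ that serves as a substitute for ``the relation with index $r$ is well-founded''. The central fact is that for every computable well-order $\mc L$,
\[
\sup\{\,\text{rank of }r : \RFN^{\mc L}(\HA)\vdash\WF_0(\num r)\,\}=\eps_{|\mc L|}.
\]
Its proof has three steps.
\begin{enumerate}
\item In a Kripke model with two nodes, instances of excluded middle can be made to define an arbitrary set $X$ at the root.
\item If a sentence is provable at stage $\alpha$, then the statement that the root forces it has a cut-free classical $\omega$-proof of height below $\eps_\alpha$. The induction on $\alpha$ takes place in the metatheory, so the presentation plays no role.
\item Conversely, each application of reflection raises the length of provable transfinite induction to the next $\eps$-number.
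\end{enumerate}
Steps (1) and (2) are carried out in Section~\ref{sec:lower} and step (3) in Section~\ref{sec:exact}, which completes the proof of Theorem~\ref{thm:rigid}. Theorems~\ref{thm:ordinal} and~\ref{thm:dichotomy} are proved in Section~\ref{sec:ordinals}, and Theorem~\ref{thm:complexity} in Section~\ref{sec:AK}. Section~\ref{sec:O} transfers the first three theorems to Kleene's $\mc O$.

\section{Reflection Progressions over Heyting Arithmetic}\label{sec:prelim}

Our metatheory is classical, and ``true'' means true in $\N$. The language of $\HA$ has symbols for all primitive recursive functions, and $\Sigma_1$ formulas are written in the form $\exists y\,(t=0)$. A \emph{theory} is an extension of $\HA$, in intuitionistic logic, by a set of sentences given by a $\Sigma_1$ formula, unless we say that it is classical. Inclusions between theories refer to their theorems. The Diagonal Lemma, provable $\Sigma_1$-completeness and L\"ob's theorem hold for $\HA$ with their usual proofs. Pairs and finite sequences are coded bijectively.

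\subsection{Computable orders}
A computable linear order, given by a $\Sigma_1$ formula, is \emph{verifiable} if $\HA$ proves that it is decidable and linear on its field. The definition of depth refers to verifiable orders, though our lower bounds do not use verifiability. Every computable linear order has, uniformly, a verifiable copy: tag each element $x$ with the least time by which all comparisons among numbers $\le x$ have converged and have been checked to form a linear order.

Fix a $\Sigma_1$ formula $y\prec_r x$ that is universal for binary $\Sigma_1$ relations, provably in $\HA$. We identify relations with their indices $r$, and an order with its strict part. If $\prec_r$ is well-founded, then $|x|_r=\sup\{|y|_r+1:y\prec_r x\}$ is the rank of $x$ and $|r|=\sup_x(|x|_r+1)$ is the rank of the relation.

If the root of a well-founded tree of finite sequences has rank $\rho$, then the Kleene--Brouwer order on the other nodes has type at most $\omega^\rho$. This follows by induction on $\rho$, since that order is a sum of at most $\omega$ many orders of type below $\omega^\rho$.

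\subsection{Transfinite induction}
For a formula $\psi(x)$, possibly with parameters, put
\begin{align*}
\Prog(r,\psi)&:=\forall x\big(\forall y(y\prec_r x\to\psi(y))\to\psi(x)\big),\\
\TI(r,\psi)&:=\Prog(r,\psi)\to\forall x\,\psi(x).
\end{align*}
Let $\overline\TI(r,\psi)$ be the universal closure over the parameters of $\psi$, and let $\TI(r)$ be the scheme of all these formulas.

For each $k$ fix a formula $\sigma_k(e,x)=\exists y\,\pi_k(e,x,y)$, with $\pi_k$ of quantifier rank at most $k$, which says that program $e$ with oracle $\emptyset^{(k)}$ enumerates $x$. Our test formula is
\[
\WF_k(r):=\forall e\;\TI\big(r,\delta_k(e,\cdot)\big),\quad\text{where}\quad
\delta_k(e,x):=\sigma_k(e,x)\lor\lnot\sigma_k(e,x).
\]
For results over $\HA$ only $k=0$ is needed.

\subsection{Uniform reflection and its iterations}
Let $T$ be a theory and $\prec$ a transitive $\Sigma_1$ relation. The Diagonal Lemma gives a $\Sigma_1$ formula $\mathsf{Ax}(a,y)$ with the following property, where $T_a$ is the theory given by $\mathsf{Ax}(\num a,y)$. Provably in $\HA$, the axioms of $T_a$ are the axioms of $T$ and the instances of uniform reflection for the theories $T_b$ with $b\prec a$.

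Call $a$ \emph{well-founded} if $\prec$ is well-founded below $a$, and then write $|a|$ for its rank. If $T$ is sound and $a$ is well-founded, then $T_a$ is sound, by induction on $|a|$. When $\prec$ is the strict part of an order $\mc L$, we put
\[
\RFN^{\mc L}(T)=T+\bigcup_{a\in\mc L}\RFN(T_a).
\]
This is the definition of \cite{PRR24}. We also denote this theory by $T_\infty$, treating $\infty$ as an index above all elements of $\mc L$, so that $|\infty|=|\mc L|$.

The next two lemmas are intuitionistic versions of Schmerl's reflexive induction \cite{Sch79} and of a lemma from \cite[Section 2]{PRR24}.

\begin{lemma}\label{lem:reflexive}
Let $\mc L$ be verifiable and let $a\mapsto\varphi_a$ be a primitive recursive assignment of sentences. Suppose $\HA$ proves that, for every $a\in\mc L$,
\[
\RFN(T_a)\vdash(\forall b\prec\num a)\,\Prv_{T_a}(\gn{\varphi_b})\to\varphi_a .
\]
Then $\RFN(T_a)\vdash\varphi_a$ for every $a\in\mc L$.
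\end{lemma}

\begin{proof}
Let $\chi$ be the arithmetization of the conclusion. Reason in $\HA$ and assume that $\HA\vdash\chi$. Since $\HA$ proves that $\RFN(T_b)\subseteq T_a$ whenever $b\prec a$, it proves the antecedent of the displayed implication for each $a$. Hence $\chi$ holds. By L\"ob's theorem $\HA\vdash\chi$, so $\chi$ is true.
\end{proof}

\begin{lemma}\label{lem:TI}
Let $\mc L$ be verifiable and $c\in\mc L$. If $\HA\vdash y\prec_r x\to y\prec x\prec\num c$, then $\RFN(T_c)\vdash\TI(\num r)$. In particular, $\RFN^{\mc K+1}(T)\vdash\TI(\mc K)$ for every verifiable $\mc K$.
\end{lemma}

\begin{proof}
Given $\psi$ with parameters $\vec z$, let $\chi(x)$ be $\forall\vec z\,(\Prog(\num r,\psi)\to\psi(x))$ and let $\varphi_a$ be $(\forall x\prec\num a)\chi(x)$. Reflection turns $(\forall b\prec\num a)\Prv_{T_a}(\gn{\varphi_b})$ into $(\forall b\prec\num a)(\forall x\prec b)\chi(x)$, which implies $\varphi_a$. Lemma~\ref{lem:reflexive} gives $\RFN(T_c)\vdash\varphi_c$. Numbers not below $c$ have no $\prec_r$-predecessors, so $\forall x\,\chi(x)$ follows.
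\end{proof}

\section{Lower Bounds via Kripke Models}\label{sec:lower}

\subsection{Base theories}
Let $\mc F_1$ be the Kripke frame consisting of a root and one leaf, and $\mc F_2$ the frame consisting of a root and two leaves. Domains in a Kripke model may grow.

\begin{definition}
A theory $T$ is a \emph{$k$-base} if there is $i\in\{1,2\}$ such that each of its axioms beyond $\HA$ is
\begin{enumerate}
\item[(a)] a sentence valid in all Kripke models on $\mc F_i$, or
\item[(b)] a true sentence of quantifier rank at most $k$, or
\item[(c)] a true sentence of the form $\lnot\psi$, or
\item[(d)] in case $i=2$, the universal closure of an instance of $\MP$.
\end{enumerate}
\end{definition}

Every $k$-base is sound, and $\HA$ is a $0$-base. This section proves the following bound.

\begin{theorem}\label{thm:bound}
Let $T$ be a $k$-base and let $a$ be well-founded. If $T_a\vdash\WF_k(\num r)$, then $\prec_r$ is well-founded and $|r|<\eps_{|a|}$.
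\end{theorem}

\subsection{Simulating a free set variable}
Add a unary predicate $X$ to the language, and call the resulting formulas $X$-formulas. Let $\B$ be the classical theory consisting of all true arithmetical sentences and induction for all $X$-formulas.

The next lemma combines Kripke's flexible formulas \cite{Kri62} with Smory\'nski's method of placing a new root below given models \cite{Smo73}. The translation in it is a form of the Aczel slash.

\begin{lemma}\label{lem:model}
Let $T$ be a $k$-base and $U\supseteq T$ a sound theory. There are a number $e$ and a translation $\varphi\mapsto\varphi^*$ of arithmetical formulas into $X$-formulas with the following property. For every model $(M,X)$ of $\B$ there is a Kripke model with $M$ at the root such that:
\begin{enumerate}
\item all other nodes are leaves, and are classical models of $U$;
\item for $\vec m\in M$, the root forces $\varphi(\vec m)$ if and only if $(M,X)\models\varphi^*(\vec m)$;
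\item the root forces $T$;
\item for every $r\in M$ and every term $t(x)$ with parameters in $M$, if the root forces $\TI(r,\delta_k(\num e,t(\cdot)))$, then $(M,X)\models\TI(r,t(\cdot)\in X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The number $e$.} Let $V$ be the classical theory axiomatized by $U$ and the true sentences of quantifier rank at most $k$. It is sound and c.e.\ in $\emptyset^{(k)}$. A \emph{pattern} for $e$ is a finite conjunction which, for each $n$ below some bound, contains exactly one of $\sigma_k(\num e,\num n)$ and $\lnot\sigma_k(\num e,\num n)$.

By the recursion theorem there is a program $e$ with oracle $\emptyset^{(k)}$ that searches for a $V$-refutation of a pattern for $e$. At the first success it enumerates exactly the numbers that occur unnegated in that pattern. A success would make the refuted pattern true, contrary to soundness. Hence $e$ enumerates nothing, and every pattern for $e$ is consistent with $V$. For a fixed arithmetical definition of $V$, both statements are true arithmetical sentences, so they are axioms of $\B$.

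\emph{The Kripke model.} Since $\B$ proves that the finite initial segments of $X$ are coded, it proves the consistency of
\[
V+\{\lnot\sigma_k(\num e,\num n):n\in X\}+\{\sigma_k(\num e,\num n):n\notin X\}.
\]
The arithmetized Lindenbaum construction gives an $X$-formula $Y$ that, provably in $\B$, defines a complete, consistent, deductively closed extension of this theory.

Let $(M,X)\models\B$. Consider the standard formulas $\varphi(\vec m)$, with parameters from $M$, such that $(M,X)\models Y(\gn{\varphi(\dot{\vec m})})$. They form a complete consistent classical theory with constants for the elements of $M$. Let $N$ be a model of it. Then $N\models U$. If $\varphi$ has quantifier rank at most $k$, then $\forall\vec x\,(\varphi(\vec x)\to\gn{\varphi(\dot{\vec x})}\in V)$ is true and so holds in $M$, and likewise for $\lnot\varphi$. We may therefore regard $M$ as a substructure of $N$, and the two agree on formulas of rank at most $k$ with parameters in $M$.

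Let $i$ be as in the definition of a $k$-base. Put $M$ at the root of $\mc F_i$ and $N$ at the first leaf. If $i=2$, put another copy of $M$ at the second leaf. As $M$ satisfies true arithmetic, (1) holds.

\emph{The translation.} Let $\Box\varphi(\vec x)$ be $Y(\gn{\varphi(\dot{\vec x})})$ if $i=1$, and $Y(\gn{\varphi(\dot{\vec x})})\land\varphi(\vec x)$ if $i=2$. This says that $\varphi(\vec x)$ holds at all leaves. Let $*$ fix atomic formulas and commute with $\land$, $\lor$ and $\exists$, and put
\[
(\varphi\to\psi)^*=(\varphi^*\to\psi^*)\land\Box(\varphi\to\psi),\qquad
(\forall x\,\varphi)^*=\forall x\,\varphi^*\land\Box\forall x\,\varphi.
\]
Negation is treated as implying $0=1$. These are the forcing clauses at the root, so (2) follows by induction on $\varphi$.

\emph{Verification of (3).} All axioms of $T$ hold at the leaves. The quantifier-free axioms of $\HA$ hold at all nodes. Suppose the root forces the premise of an induction axiom for $\psi$. Induction for $\psi^*$ in $(M,X)$ shows that the root forces $\psi(m)$ for all $m\in M$. The leaves satisfy the premise and hence $\forall x\,\psi$. So the root forces $\forall x\,\psi$.

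Axioms of kind (a) are forced by definition. Since all nodes agree on formulas of rank at most $k$ with parameters in $M$, an induction shows that the root forces such a formula exactly when it holds in $M$. This covers (b). For (c), a sentence $\psi$ that fails at all leaves is forced nowhere. For (d), suppose the root forces $\forall x(\psi\lor\lnot\psi)$ and $\lnot\lnot\exists x\,\psi$. The second leaf then satisfies $\psi(m)$ for some $m\in M$. So the root does not force $\lnot\psi(m)$, and therefore it forces $\psi(m)$.

\emph{Verification of (4).} Let $m\in M$. Since $e$ enumerates nothing, $\sigma_k(\num e,m)$ is false in $M$. As $\pi_k$ has rank at most $k$, the root does not force $\sigma_k(\num e,m)$. It forces $\lnot\sigma_k(\num e,m)$ just when $N\models\lnot\sigma_k(\num e,m)$, that is, when $m\in X$. Thus
\[
\text{the root forces }\delta_k(\num e,m)\iff m\in X.
\]
At the leaves $\delta_k$ holds everywhere, and the root forces $y\prec_r x$ exactly when this holds in $M$. So if $(M,X)\models\Prog(r,t(\cdot)\in X)$, then the root forces $\Prog(r,\delta_k(\num e,t(\cdot)))$. By assumption it then forces $\forall x\,\delta_k(\num e,t(x))$, and hence $t(m)\in X$ for all $m\in M$.
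\end{proof}

\subsection{Heights in $\omega$-logic}
We use the classical Tait calculus with the $\omega$-rule for $X$-sentences. A sequent is an axiom if it contains a true arithmetical literal, or a pair $s\in X$, $t\notin X$ where $s$ and $t$ have the same value. Let $\Omega_\beta$ be the set of $X$-sentences with a cut-free derivation of height below $\eps_\beta$. Its members hold in $(\N,X)$ for every $X$. The following facts are classical; see \cite{Poh09}.

\begin{lemma}\label{lem:omega}
\leavevmode
\begin{enumerate}
\item $\Omega_\beta$ contains $\B$ and is closed under classical consequence.
\item If $\TI(\num r,X)\in\Omega_\beta$, then $\prec_r$ is well-founded and $|r|<\eps_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
True arithmetical sentences and logically valid sentences have derivations of finite height, and induction axioms have derivations of height below $\omega\cdot2$. Eliminating cuts of bounded complexity costs finitely many exponentiations. This gives (1).

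Part (2) is Gentzen's boundedness lemma. We recall the proof, since $\prec_r$ need not be an order. Let $I_\xi$ be the set of elements of rank below $\xi$ in the well-founded part of $\prec_r$. Suppose that
\[
\lnot\Prog(\num r,X),\ t_1\notin X,\dots,t_m\notin X,\ \Delta
\]
has a cut-free derivation of height $\alpha$, where all $t_j\in I_\xi$ and $X$ occurs only positively in $\Delta$. We show by induction on $\alpha$ that some member of $\Delta$ holds for $X=I_{\xi+\omega^\alpha}$.

By monotonicity, only an inference with principal formula $\lnot\Prog(\num r,X)$ needs attention. Its premise has height $\alpha'<\alpha$ and adds the conjunction of $\forall y(y\prec_r t\to y\in X)$ and $t\notin X$. By inversion we may replace this with either conjunct. The induction hypothesis for the first conjunct shows that we are done or $t\in I_{\xi+\omega^{\alpha'}+1}$. In the latter case apply it to the second conjunct, and use $\omega^{\alpha'}+1+\omega^{\alpha'}\le\omega^\alpha$.

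Now take $m=0$, $\xi=0$ and $\Delta=\{\forall x\,(x\in X)\}$. We obtain $I_{\omega^\alpha}=\N$ for some $\alpha<\eps_\beta$.
\end{proof}

\begin{lemma}\label{lem:height}
Let $T$ be a $k$-base, let $a$ be well-founded, and let $*$ be the translation given by Lemma~\ref{lem:model} for $U=T_a$. If $b\preceq a$ and $T_b$ proves the sentence $\varphi$, then $\varphi^*\in\Omega_{|b|}$.
\end{lemma}

\begin{proof}
We use induction on $|b|$. Suppose $\varphi$ follows in $T$ from reflection axioms $\rho_1,\dots,\rho_m$ of $T_b$. By parts (2) and (3) of Lemma~\ref{lem:model} and the soundness of Kripke semantics, $\rho_1^*\land\dots\land\rho_m^*\to\varphi^*$ holds in all models of $\B$. So by Lemma~\ref{lem:omega}(1) it suffices to treat a single axiom
\[
\rho=\forall x\big(\Prv_{T_c}(\gn{\psi(\dot x)})\to\psi(x)\big),\qquad c\prec b.
\]

Let $\Phi(x)$ be $\Prv_{T_c}(\gn{\psi(\dot x)})\to\psi^*(x)$, and fix $n\in\N$. If $T_c\nvdash\psi(\num n)$, then the negation of the antecedent of $\Phi(\num n)$ is an axiom of $\B$. If $T_c\vdash\psi(\num n)$, then $(\psi(\num n))^*\in\Omega_{|c|}$ by the induction hypothesis, and this sentence is equivalent to $\psi^*(\num n)$ over $\B$. In both cases $\Phi(\num n)\in\Omega_{|c|}$.

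One application of the $\omega$-rule derives $\forall x\,\Phi$ with height at most $\eps_{|c|}$, so $\forall x\,\Phi\in\Omega_{|b|}$. Finally, $\forall x\,\Phi\to\rho^*$ holds in all models of $\B$. Indeed, the leaves satisfy $\rho$ because $\rho$ is an axiom of $U$, and the root forces a $\Sigma_1$ formula exactly when it holds in $M$. Hence $\rho^*\in\Omega_{|b|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Lemma~\ref{lem:height}, $\WF_k(\num r)^*\in\Omega_{|a|}$. By Lemma~\ref{lem:model}(4), this sentence implies $\TI(\num r,X)$ over $\B$. Now apply Lemma~\ref{lem:omega}.
\end{proof}

\section{Recovering the Order Type}\label{sec:exact}

We show that Theorem~\ref{thm:bound} is sharp for every presentation. The argument uses no notation system for $\eps$-numbers.

A \emph{certificate} for $r$ over a theory $U$ is an $\HA$-proof of the sentence ``for every formula $\psi$, $U$ proves $\overline\TI(\num r,\psi)$''. If there is one, we call $r$ \emph{certified} over $U$, and then $U\vdash\TI(\num r)$.

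Let $T$ be a $k$-base and $a$ well-founded. By Theorem~\ref{thm:bound}, all relations certified over $T_a$ are well-founded. Let $o(a)$ be the supremum of their ranks, so that $o(a)\le\eps_{|a|}$.

\begin{lemma}\label{lem:eps}
The ordinal $o(a)$ is an $\eps$-number.
\end{lemma}

\begin{proof}
This is Gentzen's jump argument. The empty relation is certified. Given a certified $r$, define a relation $r'$ on finite sequences by
\[
s^\frown t\prec_{r'}s^\frown\langle x\rangle\quad\text{whenever every entry of $t$ is $\prec_r x$},
\]
where $t$ may be empty. For a formula $\psi$ let $\psi'(x)$ be $\forall s\,(\psi(s)\to\psi(s^\frown\langle x\rangle))$.

Reason in $\HA$ and assume $\Prog(r',\psi)$. Suppose that $\psi'(y)$ for all $y\prec_r x$, and that $\psi(s)$. Induction on the length of $t$ gives $\psi(s^\frown t)$ whenever all entries of $t$ are $\prec_r x$. Hence $\psi(s^\frown\langle x\rangle)$. This proves $\Prog(r,\psi')$, so $\TI(r,\psi')$ yields $\forall x\,\psi'(x)$. The empty sequence has no predecessors, and another induction on length gives $\forall s\,\psi(s)$.

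This derivation of $\overline\TI(r',\psi)$ from $\overline\TI(r,\psi')$ is obtained by substituting $\psi$ into a fixed template. So $\HA$ verifies it for all $\psi$, and $r'$ is certified.

By induction on $|x|_r$, using constant sequences $t$, we have $|s^\frown\langle x\rangle|_{r'}\ge|s|_{r'}+\omega^{|x|_r}$. It follows that $|r'|\ge\sup_x\omega^{|x|_r+1}=\omega^{|r|}$. Taking suprema gives $o(a)\ge\omega^{o(a)}$.
\end{proof}

\begin{lemma}\label{lem:step}
If $b\prec a$, then $o(b)<o(a)$.
\end{lemma}

\begin{proof}
We take the disjoint union of all relations certified over $T_b$ and put a new point on top. Precisely, let $u+1\prec_q0$ for all $u$, and let
\[
\langle p,y\rangle+1\prec_q\langle p,x\rangle+1
\]
if $p$ is a certificate over $T_b$ for some $r$ and $y\prec_r x$. Then $|q|>o(b)$. It remains to certify $q$ over $T_a$.

Given $\psi$, let $\psi'(x)$ be $\psi(\langle p,x\rangle+1)$, with $p$ as an additional parameter. Reason in $T_a$. If $r$ has a certificate over $T_b$, then $\HA$, and hence $T_b$, proves $\Prv_{T_b}(\gn{\overline\TI(\num r,\psi')})$. Two applications of uniform reflection for $T_b$ give $\overline\TI(r,\psi')$.

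Now assume $\Prog(q,\psi)$. If $p$ is a certificate for $r$, then $\Prog(r,\psi')$ holds for this value of $p$, so $\psi(\langle p,x\rangle+1)$ for all $x$. If $p$ is not a certificate, the same conclusion holds because these elements have no predecessors. The case distinction is decidable. So $\psi(u+1)$ for all $u$, and then $\psi(0)$.

This proof is again given by a fixed template. Since $b\prec a$ is a true $\Sigma_1$ sentence, $\HA$ proves that all reflection instances for $T_b$ are axioms of $T_a$. Hence $q$ is certified over $T_a$.
\end{proof}

\begin{theorem}\label{thm:exact}
If $T$ is a $k$-base and $a$ is well-founded, then
\[
\sup\{\,|r|:T_a\vdash\WF_k(\num r)\,\}=\eps_{|a|}.
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:eps} and~\ref{lem:step} and induction on $|a|$, the ordinal $o(a)$ is an $\eps$-number above $\eps_{|b|}$ for all $b\prec a$. So $o(a)\ge\eps_{|a|}$. The supremum in question is at least $o(a)$, and it is at most $\eps_{|a|}$ by Theorem~\ref{thm:bound}.
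\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We argue over any $k$-base $T$. If $\RFN^{\mc K}(T)\subseteq\RFN^{\mc L}(T)$, then $\eps_{|\mc K|}\le\eps_{|\mc L|}$ by Theorem~\ref{thm:exact}, so $|\mc K|\le|\mc L|$.

Given a computable $\alpha$, take a verifiable $\mc K$ of type $\alpha+1$. By Theorem~\ref{thm:exact}, $\RFN^{\mc K}(T)\vdash\WF_k(\num r)$ for some $r$ with $|r|\ge\eps_\alpha$. By Theorem~\ref{thm:bound}, no well-order of type at most $\alpha$ yields this sentence. Its depth is therefore $\alpha+1$.
\end{proof}

\section{Depth and Proof-Theoretic Ordinals}\label{sec:ordinals}

In Sections~\ref{sub:TI}--\ref{sub:IZF}, depth is taken over an arbitrary $k$-base $T$.

\subsection{Transfinite induction}\label{sub:TI}
For a primitive recursive relation $R$, let $\mc K_R$ be the Kleene--Brouwer order on the nonempty finite $R$-descending sequences. It is verifiable, and $|\mc K_R|\le\omega^{|R|}$ if $R$ is well-founded. Also $\HA+\TI(\mc K_R)\vdash\TI(R)$, by induction on the statement that $\psi$ holds of the last entry of a descending sequence.

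\begin{proof}[Proof of Theorem~\ref{thm:ordinal}(1)]
The theory $\mathsf{ACA}_0^+$ proves that $\eps_{\mc X}$ is a well-order whenever $\mc X$ is \cite{MM11,AR09}. Hence $\eps_{|S|}=|S|$. If $\RFN^{\mc L}(T)\vdash\TI(S)$, then $\eps_{|\mc L|}\ge|S|$ by Theorem~\ref{thm:bound}, and so $|\mc L|\ge|S|$.

Conversely, let $(R_i)$ be a primitive recursive enumeration of the definitions of primitive recursive relations that $S$ proves well-founded. Put $\mc L=\sum_i(\mc K_{R_i}+1)$. This order is verifiable, since $\HA$ proves that the evaluation of primitive recursive definitions is total. Each summand has type below $|S|$, so $|\mc L|\le|S|$. By Lemma~\ref{lem:TI}, $\RFN^{\mc L}(T)$ proves each $\TI(\mc K_{R_i})$.
\end{proof}

\begin{corollary}\label{cor:kruskal}
If $R$ is a primitive recursive well-founded relation of rank $\gamma=\eps_\gamma$, then both the scheme $\TI(R)$ and the sentence $\WF_k(R)$ have depth $\gamma+1$.
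\end{corollary}

\begin{proof}
Lemma~\ref{lem:TI} for $\mc K_R+1$ gives the upper bound. If $\RFN^{\mc L}(T)\vdash\WF_k(R)$, then $\eps_\gamma=\gamma<\eps_{|\mc L|}$ by Theorem~\ref{thm:bound}.
\end{proof}

For example, the inductive form of Kruskal's theorem is the scheme $\TI(R)$, where $R$ is one-step extension among the nonempty bad sequences of finite ordered trees. The rank of $R$ is the small Veblen ordinal $\vartheta\Omega^\omega$ (see \cite{RW93}), so the depth of this scheme is $\vartheta\Omega^\omega+1$.

\subsection{Recursive $\omega$-proofs}
A \emph{code} is a tuple of one of the three forms below, and its second entry is its \emph{end sentence}. The \emph{recursive $\omega$-proofs} form the least set of codes that contains
\begin{enumerate}
\item $\langle0,\varphi,p\rangle$ if $p$ is an $\HA$-proof of $\varphi$;
\item $\langle1,\varphi,d_0,d_1\rangle$ if $d_0$ and $d_1$ are recursive $\omega$-proofs of some $\psi$ and of $\psi\to\varphi$;
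\item $\langle2,\forall x\,\psi,i\rangle$ if $\{i\}(n)$ is a recursive $\omega$-proof of $\psi(\num n)$ for every $n$.
\end{enumerate}
The height of a proof is its rank in this inductive definition. We need Dragalin's theorem with a bound. The method is that of \cite[Section 3]{PRR24} and \cite{Fri24}.

\begin{lemma}\label{lem:dragalin}
Let $\gamma$ be an $\eps$-number.
\begin{enumerate}
\item A sentence with a recursive $\omega$-proof of height at most $\gamma$ has depth at most $\gamma+1$.
\item If $D$ is a nonempty c.e.\ set of recursive $\omega$-proofs of heights below $\gamma$, then the set of their end sentences has depth at most $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We unfold codes into trees whose local correctness is provable in $\HA$. A \emph{state} is either a code, labelled by its end sentence, or a triple $(d,n,t)$ with $d=\langle2,\forall x\,\psi,i\rangle$, labelled by $\psi(\num n)$. Successors are defined as follows.
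\begin{itemize}
\item A code $\langle0,\varphi,p\rangle$ in which $p$ proves $\varphi$ has no successor.
\item A code $\langle1,\varphi,d_0,d_1\rangle$ in which $d_0,d_1$ are codes with matching end sentences has the successors $d_0$ and $d_1$.
\item A code $d=\langle2,\forall x\,\psi,i\rangle$ has the successors $(d,n,0)$ for all $n$.
\item The successor of $(d,n,t)$ is $\{i\}(n)$ if this converges within $t$ steps to a code with end sentence $\psi(\num n)$. Otherwise it is $(d,n,t+1)$.
\item Any other code is its own successor.
\end{itemize}
The finite paths starting at $d$ form a tree $\mathbb T_d$, primitive recursive uniformly in $d$. If $d$ is a recursive $\omega$-proof of height $h$, then by induction on $h$ the tree is well-founded and its root has rank between $h$ and $\omega\cdot h$. Its Kleene--Brouwer order therefore has type at most $\omega^{\omega\cdot h}+1$.

For (1) let $\mc L$ be this order. For (2) let $\mc L$ be the sum of these orders along a primitive recursive enumeration of $D$. Then $\mc L$ is verifiable, and its type is at most $\gamma+1$ or $\gamma$ respectively.

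Let $\varphi_a$ be the label of the last state of the path $a$. Provably in $\HA$, each $a$ is of one of two kinds. Either $\varphi_a$ follows in $\HA$ from the labels of at most two children of $a$. Or $\varphi_a$ is $\forall x\,\psi$, and $\HA$ proves that for each $n$ some child of $a$ has label $\psi(\num n)$. Children of $a$ precede $a$ in $\mc L$. So in both cases uniform reflection for $T_a$ derives $\varphi_a$ from $(\forall b\prec\num a)\Prv_{T_a}(\gn{\varphi_b})$. By Lemma~\ref{lem:reflexive}, $\RFN^{\mc L}(T)$ proves all labels.
\end{proof}

\subsection{Set theory}\label{sub:IZF}
We take $\IZF$ with Collection, and assume that $\ZF$ is $\Pi^1_1$-sound. The next lemma is not new. Part (1) is due to Friedman and Scedrov \cite{FS85}, and part (2) is the set-theoretic version of a result proved for higher-order arithmetic by Berardi \cite{Ber15}.

To have both in the form we need, we derive them from two standard soundness theorems. First, for each theorem of $\IZF$, $\IZF$ proves that it has value $1$ in $V^H$ for every complete Heyting algebra $H$ \cite{Gra79}. Second, each theorem of $\IZF$ has a number that $\ZF$-provably realizes it in McCarty's realizability universe, where set quantifiers are realized uniformly \cite{McC86}.

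\begin{lemma}\label{lem:IZF}
\leavevmode
\begin{enumerate}
\item If $\IZF$ proves an arithmetical sentence $\varphi$, then for some number $d$, $\ZF$ proves that $d$ is a recursive $\omega$-proof of $\varphi$.
\item If $\ZF$ proves that a primitive recursive relation $R$ is well-founded, then $\IZF\vdash\TI(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work in $\IZF$. Let $P$ be the least set of sentences that contains the theorems of $\HA$ and is closed under modus ponens and the $\omega$-rule. In the Lindenbaum algebra of $P$, the sentences $\forall x\,\psi$ and $\exists x\,\psi$ are the meet and the join of their numerical instances. Embed this algebra in the complete Heyting algebra $H$ of its ideals that are closed under existing joins. The embedding preserves the Heyting operations and all existing meets and joins. By induction on subformulas, the value of $\varphi$ in $V^H$ is the image of $\varphi$. This value is $1$, so $\varphi\in P$.

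Thus $\IZF$ proves that every set with these closure properties contains $\varphi$. Apply a realizer of this theorem to the realizability set in which membership of a sentence is witnessed by its recursive $\omega$-proofs. The closure properties of this set are realized by the three operations that form codes. We obtain a program which, provably in $\ZF$, halts with a recursive $\omega$-proof of $\varphi$. By soundness it does halt, and its output is the required $d$.

(2) First, $\IZF$ refutes the existence of an infinite $R$-descending sequence. Such a sequence would persist in $V^H$ for the Boolean algebra $H$ of $\lnot\lnot$-stable truth values, and this model satisfies $\ZF$.

Still in $\IZF$, consider the tree of finite $R$-descending sequences. Let $H$ now be the complete Heyting algebra of those sets that contain a node if and only if they contain all its children. Define $g$ in $V^H$ by letting the value of $g(n)=m$ be the member of $H$ generated by the nodes whose $n$th entry is $m$. The nodes of length greater than $n$ generate the whole tree, so $g$ is an infinite $R$-descending sequence with value $1$. Hence $0=1$ in $H$. This means that the root lies in the least set that contains a node whenever it contains all its children. Induction over that set gives $\TI(R)$.
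\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinal}(2)]
Put $\gamma=|\ZF|$, so that $\eps_\gamma=\gamma$. By Lemma~\ref{lem:IZF}(2), the arithmetical theorems of $\IZF$ include $\TI(\ZF)$. By part (1) of the theorem, no order of type below $\gamma$ yields them all.

Let $D$ be the c.e.\ set of numbers that $\ZF$ proves to be recursive $\omega$-proofs. For $d\in D$ the tree $\mathbb T_d$ is $\ZF$-provably well-founded, so $d$ is a recursive $\omega$-proof of height below $\gamma$. By Lemmas~\ref{lem:IZF}(1) and~\ref{lem:dragalin}(2), the depth is exactly $\gamma$.

Now consider the reflection instance
\[
\rho=\forall r\big(\Prv_{\IZF}(\gn{\WF_k(\dot r)})\to\WF_k(r)\big).
\]
Over $\HA$ it implies $\WF_k(\num r)$ for relations with ranks cofinal in $\gamma$. By Theorem~\ref{thm:bound} it is not provable in any $T_a$ with $|a|<\gamma$. Since $\gamma$ is a limit, it is not provable along an order of type $\gamma$ either.

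On the other hand, $\rho$ is equivalent over $\HA$ to $\forall x\,\psi(x)$, where $\psi(\langle p,r\rangle)$ says that $\WF_k(r)$ holds if $p$ is an $\IZF$-proof of it. From $n$ we can compute a recursive $\omega$-proof of $\psi(\num n)$ of height below $\gamma$: check the antecedent, and if it is true, search $D$ for a proof of the consequent. By Lemma~\ref{lem:dragalin}(1), $\rho$ has depth $\gamma+1$.
\end{proof}

\subsection{Intermediate logics}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We use two well-known facts about the Lindenbaum algebra of $\Lambda$. If $p\lor\lnot p\notin\Lambda$, then $\{0,\,p\lor\lnot p,\,1\}$ is a subalgebra isomorphic to the algebra of $\mc F_1$. If $\lnot p\lor\lnot\lnot p\notin\Lambda$, then
\[
\{0,\ \lnot p,\ \lnot\lnot p,\ \lnot p\lor\lnot\lnot p,\ 1\}
\]
is a subalgebra isomorphic to the algebra of $\mc F_2$. In each case the arithmetical instances of $\Lambda$ are valid in all Kripke models on the corresponding frame. So, outside the two situations named in the theorem, $T$ is a $k$-base, where $k$ is the quantifier rank of $\theta$. We have proved Theorems~\ref{thm:rigid} and~\ref{thm:ordinal} for all such bases.

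In the two remaining situations $T$ contains $\PA$. This is clear if $\Lambda$ is classical. Otherwise we show by induction that all formulas are decidable in $T$. If $\psi$ is decidable, then weak excluded middle and $\MP$ make $\exists x\,\psi$ decidable, and $\forall x\,\psi$ is equivalent to $\lnot\exists x\,\lnot\psi$.

By \cite[Section 4]{PRR24}, each true sentence is provable in $\PA+\TI(\mc K)$ for some $n$ and some $\PA$-verifiable $\mc K\cong\omega^n$. This order is verifiable in $\HA$ as well, since $\PA$ is $\Pi_2$-conservative over $\HA$. By Lemma~\ref{lem:TI}, the sentence has depth at most $\omega^n+1$ over $T$. This is incompatible with Theorem~\ref{thm:rigid}, so the two cases exclude each other.
\end{proof}

\section{Depth and a Theorem of Ash and Knight}\label{sec:AK}

In this section $T=\HA$. We index the hyperarithmetical hierarchy as in \cite{AK00}, and we use the transfinite form of the theorem applied in \cite{PRR24}. It does not need to be formalized.

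\begin{theorem}[Ash and Knight \cite{AK90}; see also {\cite[Chapter 18]{AK00}}]\label{thm:AK}
Let $\alpha$ be a computable ordinal and $P$ a $\Pi^0_{2\alpha+1}$ set. There is a uniformly computable sequence of linear orders $\mc K_i$ such that $\mc K_i\cong\omega^\alpha$ for $i\in P$ and $\mc K_i\cong\omega^\alpha(1+\eta)$ for $i\notin P$, where $\eta$ is the order type of the rationals.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
A linear order is a well-order of type at most $\omega^\xi$ just when the segment below each element is a well-order of type below $\omega^\xi$. For $\xi>0$, it is a well-order of type below $\omega^\xi$ just when it splits into finitely many intervals of type at most $\omega^\zeta$, for some $\zeta<\xi$. By effective transfinite induction these properties are $\Pi^0_{2\xi+1}$ and $\Sigma^0_{2\xi}$ respectively.

Write $\beta=\omega^{\xi_1}+\dots+\omega^{\xi_m}$ in Cantor normal form. Then $|\mc L|\le\beta$ just when $\mc L$ splits into $m$ consecutive, possibly empty, intervals of types at most $\omega^{\xi_1},\dots,\omega^{\xi_m}$. As all $\xi_j\le\alpha$, this is $\Sigma^0_{2\alpha+2}$. Verifiability and provability are c.e., so the set of sentences of depth at most $\beta$ is $\Sigma^0_{2\alpha+2}$.

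For hardness, let $A=\{i:\exists j\,\langle i,j\rangle\in P\}$ with $P$ in $\Pi^0_{2\alpha+1}$. Take verifiable copies of the orders $\mc K_{\langle i,j\rangle}$ from Theorem~\ref{thm:AK}, with indices $r(i,j)$ given primitive recursively. Put
\[
\varphi_i=\forall e\,\exists j\;\TI\big(r(\num i,j),\,\delta_0(e,\langle j,\cdot\rangle)\big).
\]
If $i\in A$, then $\varphi_i$ has depth at most $\omega^\alpha+1\le\beta$ by Lemma~\ref{lem:TI}.

Conversely, suppose that $\varphi_i$ has any depth at all. By Lemma~\ref{lem:height}, $\varphi_i^*$ holds in $(\N,X)$ for every $X$. Choose $X$ so that for each $j$ its $j$th column is the well-founded part of $\prec_{r(i,j)}$. Each column is progressive for its relation. By Lemma~\ref{lem:model}(4), some column is all of $\N$. So some $\mc K_{\langle i,j\rangle}$ is a well-order, and $i\in A$.
\end{proof}

The same method shows that Lemma~\ref{lem:TI} is optimal at every infinite power of $\omega$.

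\begin{corollary}
For every computable $\alpha\ge1$ there is a verifiable $\mc K\cong\omega^\alpha$ such that $\WF_0(\mc K)$ has depth $\omega^\alpha+1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:AK} to a $\Pi^0_{2\alpha+1}$-complete set $P$, and take verifiable copies. Consider the set of $i$ such that $T_a\vdash\WF_0(\mc K_i)$ for some element $a$ of a verifiable order, with $a$ well-founded and $|a|<\omega^\alpha$. This set is $\Sigma^0_{2\alpha}$, and by Theorem~\ref{thm:bound} it is contained in $P$. So it omits some $i\in P$. Then the depth of $\WF_0(\mc K_i)$ exceeds $\omega^\alpha$, and by Lemma~\ref{lem:TI} it is $\omega^\alpha+1$.
\end{proof}

\section{Progressions along Kleene's $\mc O$}\label{sec:O}

Turing and Feferman indexed their progressions by ordinal notations. Take the transitive closure of the relation that holds between $b$ and $a$ if $a=2^b$, or if $a=3\cdot5^i$ and $b$ is a value of $\{i\}$. Let $\RFN^a(T)$ be the progression along this $\Sigma_1$ relation. Below a member $a$ of $\mc O$ the relation agrees with $<_{\mc O}$, and the rank of $a$ is the ordinal it denotes.

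\begin{theorem}
Theorems~\ref{thm:rigid}, \ref{thm:ordinal} and~\ref{thm:dichotomy} remain true when computable well-orders are replaced by notations in $\mc O$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:bound} and~\ref{thm:exact} were proved for arbitrary transitive $\Sigma_1$ relations. They give Theorem~\ref{thm:rigid} and all the lower bounds.

For the upper bounds, let $\mc L$ be a verifiable well-order. By the recursion theorem, define a primitive recursive map $g$ on $\mc L\cup\{\infty\}$ as follows. The value $g(x)$ is a limit notation whose $n$th term is the $n$-fold successor of $g(m)$, where $m$ is the $\prec$-greatest number $\le n$ that is $\prec x$. If there is no such $m$, the $n$th term is the notation for $n$. Induction along $\mc L$ shows that $g(x)\in\mc O$, that all finite successors of $g(y)$ are $<_{\mc O}g(x)$ for $y\prec x$, and that $|g(x)|\le\omega\cdot(1+|x|)$.

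We claim that $\HA$ proves $T_x\subseteq\RFN^{g(x)}(T)$ for all $x$. By L\"ob's theorem we may reason in $\HA$ and assume that this statement is provable. Let $y\prec x$, and let $c$ be the $y$th term of $g(x)$. It is a finite successor of $g(m)$, or $g(m)$ itself, for some $m\succeq y$. Then $\HA$ proves
\[
T_y\subseteq T_m\subseteq\RFN^{g(m)}(T)\subseteq\RFN^c(T).
\]
Since $\RFN^{g(x)}(T)$ contains reflection for $\RFN^c(T)$, it proves reflection for $T_y$. This establishes the claim.

It follows that $\RFN(T_x)\subseteq\RFN^{2^{g(x)}}(T)$ as well. So an upper bound $\xi$ or $\xi+1$ for orders gives the bound $\omega\cdot(1+\xi)$ or $\omega\cdot(1+\xi)+1$ for notations. This changes nothing when $\xi$ is an $\eps$-number, and it keeps ordinals below $\omega^\omega$ below $\omega^\omega$.
\end{proof}

\section{Discussion and Open Questions}

Intuitionistic logic does not make progressions independent of their presentation. Applying the negative translation to the results of \cite{PRR24}, one sees from Lemma~\ref{lem:TI} that every true sentence without $\lor$ and $\exists$ still has depth below $\omega^\omega$. The true $\Pi_2$ sentences, which were Turing's main concern, have depth at most $\omega+1$ by the construction in Lemma~\ref{lem:dragalin}. What a contrived presentation can encode is the truth of classical arithmetical statements, and in the proof of Theorem~\ref{thm:bound} all of these are granted as axioms of $\B$. Large depth measures the induction needed to obtain a statement constructively. Indeed, the sentences $\WF_k(\num r)$ are classically valid.

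Two questions remain. First, which syntactic classes of sentences have bounded depth? The sentences just mentioned do, whereas a single instance of transfinite induction with a disjunctive induction formula can have arbitrarily large depth. Second, which intermediate \emph{predicate} logics lead to a collapse? Our proofs cover every c.e.\ predicate logic valid on the two-element frame with growing domains, but they do not give a full classification.

\end{document}
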